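\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Td}{\mathrm{T}^1_{\mathrm{diag}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nearly K\"ahler $6$-manifolds of cohomogeneity one]{A short classification of nearly K\"ahler\\ $6$-manifolds of cohomogeneity one}
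\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, up to equivariant diffeomorphism, of compact simply connected strict nearly K\"ahler $6$-manifolds of cohomogeneity one, stated by Podest\`a and Spiro. We add one action that is missing from their list, and we exclude $S^2\times S^4$, a case not covered by their proof. Their constant curvature theorem for simple groups follows in a few lines.
\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{nearly K\"ahler} (NK) when $(\nabla_XJ)Y$ is skew-symmetric in $X$ and $Y$. In dimension six the non-K\"ahler ones, also called \emph{strict}, are Einstein (\cite{Gr}). The simply connected homogeneous examples are $S^6$, $\bC P^3$, $S^3\times S^3$ and $\SU_3/\T^2$ (\cite{Bu}).

The study of the cohomogeneity one case was begun by Podest\`a and Spiro (\cite{PS,PS2}), and it led Foscolo and Haskins to the first complete inhomogeneous examples (\cite{FH}). Our purpose is to prove the main theorem of \cite{PS} in a simpler way. Its statement needs correcting, and the correct form is the following.

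\begin{theo}\label{T1}
Let $(M,g,J)$ be a compact, simply connected, strict NK $6$-manifold, and let $G$ be a compact connected group of isometries with cohomogeneity one. If $(M,g)$ is a round sphere, assume also that $G$ preserves $J$. Then, up to finite coverings and automorphisms of $G$, one of the following holds:
\begin{itemize}
\item[a)] $G=\SU_3$ or $\SO_4$, and $M\cong S^6$;
\item[b)] $G=\SU_2\times\SU_2$, and $M\cong\bC P^3$ or $S^3\times S^3$;
\item[c)] $G=\SU_2\times\T^2$, and $M\cong S^3\times S^3$.
\end{itemize}
Here $\cong$ is a $G$-diffeomorphism onto the corresponding model of \S\ref{NK}. All five actions occur.
\end{theo}

Apart from the misprint $\bC P^2$ for $\bC P^3$, this differs from \cite[Thm.~1.1]{PS} in two respects, each forced by an example. The proviso on the round sphere, implicit in \cite{PS}, is needed because of $\SO_6$ acting on $S^6$. Case (c) is discarded in \cite[Lemma 3.2]{PS}, but it is realized by a subgroup of the automorphism group of the homogeneous $S^3\times S^3$. The list of manifolds is unchanged.

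The proof in \cite{PS} also passes over an action of $\SU_2\times\SU_2$ on $S^2\times S^4$. Foscolo and Haskins keep this action as a possibility and conjecture that it preserves no NK structure (\cite[\S1]{FH}). Theorem \ref{T1} contains that conjecture, so we have to prove it. We know of no earlier proof.

The same method gives the second theorem of \cite{PS}, for which $M$ need not be complete.

\begin{theo}\label{T2}
Let $G$ be a compact connected simple group of automorphisms of a connected strict NK $6$-manifold $(M,g,J)$, with cohomogeneity one. Then $G$ is $\SU_3$, up to a finite covering, and $g$ has constant sectional curvature.
\end{theo}

The simplifications are these. A single rank count replaces the case-by-case study of eight pairs of Lie algebras in \cite{PS}, as well as the computation used there to locate the principal isotropy. The list of transitive actions on spheres is not needed, and no component of $\nabla J$ is computed. Finally, the NK equations are reduced to three scalar equations. These are trivial for $\SU_3$, and one polynomial identity shows that they have no solution on $S^2\times S^4$.

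Several ideas are borrowed. The use of triples of isotropy groups, and of the embedding of the principal isotropy in $\SU_2$, comes from \cite{PS}. Bounds on fixed spaces of elements of $\SU_3$ are used to control stabilizers in \cite{PR,Ru}. The description of an invariant structure by a curve of Lorentzian frames is due to Foscolo and Haskins, who build on \cite{CS,FIMU}; our system \eqref{ode} is a form of theirs, and we derive it again. The function $F$ of Lemma \ref{barrier} was suggested by linearizing at the sine-cone, a device which \cite{FH} use for solutions close to that cone.

Section 2 collects standard facts and the models. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Lie algebras are written in gothic letters, $L^o$ is the identity component of a group $L$, and $\widehat X$ is the vector field generated by $X\in\gg$.

\section{Preliminaries}

\subsection{Cohomogeneity one actions}
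Let a compact connected group $G$ act isometrically, with cohomogeneity one, on a compact simply connected manifold $M$. Then $M/G$ is an interval. Choose a unit speed minimizing geodesic $\gamma:[0,\ell]\to M$ between the two non-principal orbits. Its interior points have a common stabilizer $K$, and the union of the principal orbits is $]0,\ell[\,\times G/K$, with metric $dt^2+g_t$. Let $H_1,H_2$ be the stabilizers of $\gamma(0),\gamma(\ell)$, and let $N_1,N_2$ be the normal spaces to the orbits at these points. The group $H_i$ is transitive on the unit sphere of $N_i$, which is thus $H_i/K$. We use two standard facts (\cite[\S1]{GWZ}, \cite[\S1]{Ho}).
\begin{itemize}
\item[(A)] The triple $(H_1,K,H_2)$ determines $M$ up to $G$-diffeomorphism. Exchanging $H_1$ with $H_2$, or conjugating one of them by an element of $N_G(K)^o$, gives the same $G$-manifold.
\item[(B)] One has $\dim N_i\geq2$, and the images of $\pi_1(H_1/K)$ and $\pi_1(H_2/K)$ generate $\pi_1(G/K)$.
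\end{itemize}

\subsection{NK structures in dimension six}\label{NK}
Let $(M,g,J)$ be a strict NK $6$-manifold and put $\omega=g(J\cdot,\cdot)$. After multiplying $g$ by a constant, there is a $(3,0)$-form $\Psi$, equal at each point to $dz_1\wedge dz_2\wedge dz_3$ in a suitable unitary coframe, such that
\begin{equation}\label{str}
d\omega=3\Re\Psi,\qquad d\Im\Psi=-2\,\omega^2
\end{equation}
(see e.g. \cite{Br}, \cite[\S1]{FH}). Automorphisms of $(g,J)$ therefore preserve $\Psi$. So in any group of automorphisms, each stabilizer acts faithfully on the tangent space as a subgroup of $\SU_3$. If $M$ is compact and is not a round sphere, every connected group of isometries consists of automorphisms (\cite[Prop.~3.1]{MNS}).

The next lemma is known (cf. \cite{Br,PS}), and so is its proof.

\begin{lem}\label{four}
No $4$-dimensional submanifold of $M$ has $J$-invariant tangent spaces.
\end{lem}
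\begin{proof}
On such a submanifold $\Psi$ would pull back to zero and $\omega^2$ to a volume form, contradicting \eqref{str}.
\end{proof}

Here are the models. Each action preserves the homogeneous NK structure, being the restriction of the action of $\mathrm G_2$, $\mathrm{Sp}_2$ or $\SU_2^3$. We write $\Delta$ for the diagonal of $\SU_2\times\SU_2$ and $\Td\subset\Delta$ for the diagonal of $\T^1\times\T^1$.
\begin{itemize}
\item[i)] $\SU_3$ acts on $S^6\subset\bR+\bC^3$ with triple $(\SU_3,\SU_2,\SU_3)$.
\item[ii)] $\SU_2\times\SU_2$ acts on $S^6\subset\Im\bH+\bH$, through $\SO_4$, by $(a,b)\cdot(p,q)=(apa^{-1},bqa^{-1})$. The triple is $(\T^1\times\SU_2,\Td,\Delta)$.
\item[iii)] $\SU_2\times\SU_2$ acts on $\bC P^3=P(\bC^2+\bC^2)$ with triple $(\T^1\times\SU_2,\Td,\SU_2\times\T^1)$.
\item[iv)] $\SU_2^3$ acts on $S^3\times S^3$ by $(a,b,c)\cdot(p,q)=(apc^{-1},bqc^{-1})$. The subgroup $\{a=c\}$ has triple $(\Delta,\Td,\Delta)$.
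\item[v)] Under the same action, the orbits of $\SU_2\times\T^1\times\T^1$ are the sets $S^3\times(\T^1q\,\T^1)$. For generic $q$ they have dimension five. This is case (c).
\end{itemize}

\section{Proof of Theorem \ref{T1}}

By \S\ref{NK}, $G$ is a group of automorphisms. It acts effectively until we explicitly pass to a covering.

\subsection{The triples}
The first lemma concerns only a principal orbit, so it holds on any connected $M$.

\begin{lem}\label{rank}
If $\dim K>0$, then up to isomorphism $(\gg,\gk)$ is the pair of Lie algebras of $(\SU_2\times\SU_2,\Td)$ or of $(\SU_3,\SU_2)$.
\end{lem}
\begin{proof}
The group $K\subset\SU_3$ fixes the normal to the orbit. Hence $K\subset\SU_2$, and $\gg/\gk=\bR+\bC^2$ as a $K$-module. So $\dim K$ is $1$ or $3$, and $\dim G$ is $6$ or $8$. A circle in $K$ fixes exactly a line in $\gk$ and a line in $\gg/\gk$. Its centralizer is thus $2$-dimensional, and $G$ has rank two. Therefore $\gg=\su_2+\su_2$ or $\su_3$.

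In the first case $\bC^2$ is the sum of the two root planes. The circle $K^o\subset\SU_2$ rotates them at equal speeds, so $\gk$ is conjugate to the diagonal line. In the second case $\gk$ is the standard $\su_2$, because $\so_3$ fixes no line in $\su_3/\so_3$.
\end{proof}

\begin{lem}\label{codim}
If $\dim N_i=2$, then $H_i$ acts faithfully on $N_i$. In particular $K$ is finite, and $H_i^o$ is a circle mapping bijectively onto $H_i/K$.
\end{lem}
\begin{proof}
By Lemma \ref{four}, $N_i$ is not a complex line. An element of $\SU_3$ fixing $N_i$ pointwise then fixes a complex $2$-plane pointwise, and is the identity.
\end{proof}

\begin{lem}\label{finite}
If $K$ is finite, the action is that of model (v).
\end{lem}
\begin{proof}
By Lemma \ref{codim}, each $H_i/K$ is either simply connected or a circle that lifts to a loop in $G$. By (B), $\pi_1(G)\to\pi_1(G/K)$ is onto. So $K$ is trivial, and $\pi_1(G)$ is generated by those $H_i$ which are circles. Since $\dim G=5$, the algebra $\gg$ is $\su_2+\bR^2$ or $\bR^5$, and $\pi_1(G)$ has rank $2$ or $5$ accordingly. It follows that $\gg=\su_2+\bR^2$ and that $H_1,H_2$ are circles forming a basis of $\pi_1(G)\cong\bZ^2$. As this group has no torsion, the commutator subgroup $G'$ is $\SU_2$.

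By (A) we may put $H_1$ and $H_2$ in a common maximal torus. The homomorphism of $2$-tori $H_1\times H_2\to G/G'$ is bijective on fundamental groups, hence bijective. Thus $G=\SU_2\rtimes(H_1\times H_2)$, where $(e^{i\theta_1},e^{i\theta_2})$ rotates $\su_2$ about a fixed axis through an angle $n_1\theta_1+n_2\theta_2$.

The circle $H_i$ acts on the tangent space $N_i+\gg/\gh_i$ with rotation speeds $1,|n_i|,0$. Since it acts through $\SU_3$, we get $|n_i|=1$. Orienting the two circles suitably, $n_1=n_2=1$. So $G$ and its triple are unique up to isomorphism. By (A) there is at most one action with $K$ finite, and (v) is such an action.
\end{proof}

Suppose now that $\dim K>0$. By Lemma \ref{codim} both spheres $H_i/K$ have dimension at least two, so $G/K$ is simply connected by (B). Replace $G$ by its universal cover. Then $K$ is connected, and so are the $H_i$.

If $G=\SU_3$, the submodule $\gh_i/\gk\subset\bR+\bC^2$ must contain $\bC^2$, which generates $\su_3$. Hence $H_1=H_2=G$, and we have model (i).

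If $G=\SU_2\times\SU_2$, then $H_i\neq G$, because $\pi_2(G/K)=\bZ$ shows that $G/K$ is not $S^5$. As $\dim H_i\geq3$, the algebra $\gh_i$ contains a copy of $\su_2$, which is either a factor of $\gg$ or the graph of an automorphism. A factor and $\gk$ span a maximal subalgebra, so that $H_i$ is $\SU_2\times\T^1$ or $\T^1\times\SU_2$. A graph is itself maximal, so it equals $\gh_i$ and contains $\gk$. In that case $H_i$ is conjugate to $\Delta$ under $\T^1\times\T^1\subset N_G(K)^o$.

Up to (A) and the exchange of the factors of $G$, we obtain the triples of (ii), (iii), (iv) and one more:
\begin{equation}\label{bad}
(\SU_2\times\T^1,\ \Td,\ \SU_2\times\T^1).
\end{equation}
This is the action on $S^2\times S^4$, and it only remains to exclude it.

\subsection{The equations}\label{eqs}
Let $(G,K)$ be either pair of Lemma \ref{rank}; the second will be needed in \S4. Write $\gg=\gk+\ga+\gn$, where $\ga$ is a line fixed by $K$ and $\gn\cong\bC^2$. Regard $V=(\Lambda^2\gn^*)^K$ as a space of invariant forms on $G/K$.

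For $\SU_2\times\SU_2$ we have $\dim V=4$. Take a left-invariant coframe $e^j$ on the first factor, with $de^1=e^2\wedge e^3$ and cyclically, and with $e^2,e^3$ vanishing on $\T^1$. Let $f^j$ be its copy on the second factor, and put
\begin{gather*}
3\eta=e^1-f^1,\qquad 6(\sigma_2+i\sigma_3)=(e^2+ie^3)\wedge(f^2-if^3),\\
6\sigma_0=e^2\wedge e^3+f^2\wedge f^3,\qquad 6\sigma_1=e^2\wedge e^3-f^2\wedge f^3.
\end{gather*}
These forms descend to $G/K$, where $\ker\eta=\gn$ and
\begin{equation}\label{se}
d\eta=2\sigma_1,\qquad d\sigma_0=0,\qquad d(\sigma_2+i\sigma_3)=3i\,\eta\wedge(\sigma_2+i\sigma_3).
\end{equation}
Define a scalar product on $V$ by $u\wedge v=\langle u,v\rangle\,\sigma_1^2$. Then $\sigma_0,\dots,\sigma_3$ is an orthonormal basis with signs $(-,+,+,+)$.

For $\SU_3/\SU_2=S^5\subset\bC^3$ we have $\dim V=3$. Let $\sigma_1$ be the restriction of the K\"ahler form of $\bC^3$. Let $\eta$ and $\sigma_2+i\sigma_3$ be the contractions of the position vector with the K\"ahler form and with $dz_1\wedge dz_2\wedge dz_3$. The same relations hold, with $\sigma_0$ omitted, and we view $V$ as the subspace $\sigma_0^\perp$ of $\bR^{1,3}$.

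In both cases write $v=\sum v_j\sigma_j$ and $Rv=v_3\sigma_2-v_2\sigma_3$. By \eqref{se}, a curve $v(t)$ in $V$ satisfies $dv=dt\wedge v'+3\eta\wedge Rv$.

Consider an invariant solution of \eqref{str} on $I\times G/K$, where $I$ is an interval and $g=dt^2+g_t$. By $K$-invariance, $\bR\partial_t+\ga$ and $\gn$ are orthogonal complex subspaces. On $\gn$, the K\"ahler form and the real and imaginary parts of the complex volume form have the same nonzero square and vanishing mutual products. They span a positive subspace of $V$, since $V$ has at most one negative direction. Hence
\[
\omega=\lambda\,dt\wedge\eta+\mu x,\qquad \Psi=-\mu\,(dt+i\lambda\eta)\wedge(y+iz),
\]
where $\lambda\neq0$ and $\mu>0$ are functions of $t$, and $x,y,z$ are orthonormal spacelike vectors of $V$ depending on $t$. Equations \eqref{str} become
\[
(\mu x)'=2\lambda\sigma_1-3\mu y,\quad Rx=\lambda z,\quad (\lambda\mu y)'=4\lambda\mu x+3\mu Rz,\quad \lambda y_1=\mu .
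\]
By the second equation, $(x_2,x_3)$ has length $|\lambda|$. The first two give $\langle(\mu x)',Rx\rangle=0$, so its direction is constant. After multiplying $\sigma_2+i\sigma_3$ by a constant phase, we have $(x_2,x_3)=(\lambda,0)$ and $z=-\sigma_3$. Thus
\begin{equation}\label{ode}
x_2=\lambda,\quad y_1=\frac{\mu}{\lambda},\quad (\mu x)'=2\lambda\sigma_1-3\mu y,\quad (\lambda\mu y)'=4\lambda\mu x-3\mu\sigma_2 .
\end{equation}

Complete $x,y$ to an orthonormal basis of $\sigma_3^\perp=\bR^{1,2}$ by the timelike vector $w$ with $w_0>0$, and set
\[
\alpha=\frac{w_1}{y_1},\qquad \beta=\frac{w_2}{x_2},\qquad s=-\frac{y_2}{x_2}.
\]
These functions are smooth on $I$. Substituting $\sigma_j=x_jx+y_jy-w_jw$, $j=1,2$, in \eqref{ode}, we find $\mu'=2\lambda x_1$ and
\begin{equation}\label{frame}
x'=-y-2\alpha w,\qquad y'=x+3\beta w,\qquad w'=-2\alpha x+3\beta y,
\end{equation}
where the last equation follows from the other two by orthonormality. The relations $\langle\sigma_1,\sigma_2\rangle=0$ and $\langle\sigma_1,\sigma_1\rangle=1$ read
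\begin{equation}\label{alg}
\frac{x_1}{y_1}=s+\alpha\beta,\qquad \alpha^2=(s+\alpha\beta)^2+1-\frac{\lambda^2}{\mu^2}.
\end{equation}
From $\lambda'=x_2'$ and $\mu'=2\lambda x_1$ we now get
\begin{equation}\label{log}
\frac{\lambda'}{\lambda}=s-2\alpha\beta,\qquad \frac{\mu'}{\mu}=2s+2\alpha\beta .
\end{equation}
Differentiating $\alpha=\lambda w_1/\mu$, $\beta=w_2/\lambda$ and $s=-y_2/\lambda$, we arrive at
\begin{equation}\label{sys}
\begin{aligned}
\alpha'&=3\beta-3\alpha s-6\alpha^2\beta,\\
\beta'&=-2\alpha-4\beta s+2\alpha\beta^2,\\
s'&=-1-s^2-3\beta^2+2\alpha\beta s.
\end{aligned}
\end{equation}

\subsection{The remaining triple}
Put
\[
F=\beta(2s^2-1)+2\alpha s .
\]

\begin{lem}\label{ends}
If the triple is \eqref{bad}, then $\beta F<0$ near both ends of $]0,\ell[$, and $\beta$ has opposite signs near the two ends.
\end{lem}
\begin{proof}
Fix $t_o\in\{0,\ell\}$ and put $\tau=t-t_o$. Write $\gn=\gn_1+\gn_2$ according to the factors of $G$. The stabilizer of $\gamma(t_o)$ has Lie algebra $\gk+\ga+\gn_1$. So along $\gamma$ the fields $\widehat X$ with $X\in\ga+\gn_1$ vanish at $t_o$, and their first derivatives there map $\ga+\gn_1$ injectively into the normal space of the singular orbit. The fields with $X\in\gn_2$ span the tangent plane of that orbit.

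Up to constant factors, $|\lambda|$ is the length of the field given by a generator of $\ga$, and $\mu^2$ is the volume spanned by the fields given by a basis of $\gn$. Hence $\lambda/\tau$ and $\mu^2/\tau^2$ extend smoothly to $t_o$, with nonzero values. Both sides of each equation in \eqref{log} are therefore $1/\tau+O(1)$, and $\lambda/\mu$ is bounded. Together with \eqref{alg}, this gives in turn
\[
s\sim\frac{2}{3\tau},\qquad \alpha\beta\sim-\frac1{6\tau},\qquad \alpha^2\sim\frac1{4\tau^2},\qquad \beta^2\to\frac19 .
\]
Thus $\tau^2\beta F\to\frac{8}{81}-\frac29<0$. Moreover $\alpha\beta$ has opposite signs near the two ends. Since $\alpha=w_1/y_1$ and $y_1$ never vanishes, it is enough to show that $w_1<0$ near each end.

On $\gn$ we have $\mu x(X,Y)=\omega(\widehat X,\widehat Y)_{\gamma(t)}$. As $t\to t_o$, this form has a limit with $\gn_1$ in its kernel, that is, a multiple of $\sigma_0-\sigma_1$. The limit is nonzero, because the tangent plane of the singular orbit is the fixed space of $\SU_2\times\{1\}$, hence a complex line. Now $w/w_0$ is bounded and orthogonal to $\mu x$. So $\langle w/w_0,\sigma_0-\sigma_1\rangle\to0$, which says that $w_1/w_0\to-1$.
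\end{proof}

\begin{lem}\label{barrier}
If a solution of \eqref{sys} on $]0,\ell[$ has $\beta F<0$ near both ends, then $\beta$ has no zero.
\end{lem}
\begin{proof}
By \eqref{sys},
\begin{align*}
F'&=-6sF-12\beta^3s+12\alpha\beta^2s^2-8\alpha\beta^2-8\alpha^2\beta s\\
&=hF-2\beta s\,\bigl(2(\alpha+\beta s)^2+10\alpha^2+5\beta^2\bigr),
\end{align*}
where $h=8\alpha\beta-6s+2\beta^2s$. Hence $F'\geq hF$ wherever $\beta s\leq0$. Note also that $s'<0$ at every zero of $s$. So once $s\leq0$, it is negative at all later times.

Suppose that $\beta$ has zeros, and let $t_1\leq t_2$ be the first and the last. We claim that $s(t_1)<0$. Changing the signs of both $\alpha$ and $\beta$ preserves \eqref{sys} and $\beta F$, so we may assume that $\beta<0$ on $]0,t_1[$ and $F>0$ near $0$. If $s(t_1)\geq0$, then $s>0$ and $F'\geq hF$ on $]0,t_1[$. It follows that
\[
2\alpha(t_1)s(t_1)=F(t_1)>0 .
\]
Then $\alpha(t_1)>0$ and $\beta'(t_1)=-2\alpha(t_1)<0$. This is impossible, because $\beta$ is negative before $t_1$ and zero at $t_1$. The claim is proved.

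Replacing $(\alpha,\beta,s)(t)$ by $(-\alpha,\beta,-s)(\ell-t)$ also preserves \eqref{sys} and the hypothesis. Applied to this solution, the claim gives $s(t_2)>0$. But $s(t_1)<0$ and $t_1\leq t_2$, a contradiction.
\end{proof}

Lemmas \ref{ends} and \ref{barrier} exclude the triple \eqref{bad}, and Theorem \ref{T1} follows.\qed

\section{Proof of Theorem \ref{T2}}

There is no compact simple group of dimension five, so $\dim K>0$. By Lemma \ref{rank}, $\gg=\su_3$, and a tube around a principal orbit is covered by $I\times\SU_3/\SU_2=I\times S^5$.

In the notation of \S\ref{eqs}, $x,y$ is now an orthonormal basis of the plane spanned by $\sigma_1,\sigma_2$. So $w=\sigma_0$ and $\alpha=\beta=0$, and \eqref{frame} reduces to $x'=-y$, $y'=x$. Thus $\lambda=x_2$ satisfies $\lambda''=-\lambda$ and $\lambda^2+\lambda'^2=1$. After a translation of $t$, we have $\lambda=\sin t$. Moreover $y_1=\pm x_2$, so the positive function $\mu=\lambda y_1$ equals $\sin^2t$.

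Let $g_o$ be the metric of the unit sphere $S^5$. Since $\gn$ is irreducible, $g|_\gn$ is a multiple of $g_o|_\gn$. Their volume forms are $\frac12\mu^2\sigma_1^2$ and $\frac12\sigma_1^2$, so the factor is $\mu$. Therefore
\[
g=dt^2+\lambda^2\eta^2+\mu\,g_o|_\gn=dt^2+\sin^2t\;g_o ,
\]
which has constant curvature $1$. The principal orbits are dense, so the same holds on all of $M$.\qed

\begin{thebibliography}{99}
\bibitem{Br} R.~L.~Bryant, \emph{On the geometry of almost complex $6$-manifolds}, Asian J. Math. \textbf{10} (2006), 561--605.
\bibitem{Bu} J.-B.~Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. \textbf{27} (2005), 201--225.
\bibitem{CS} D.~Conti and S.~Salamon, \emph{Generalized Killing spinors in dimension $5$}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5319--5343.
\bibitem{FIMU} M.~Fern\'andez, S.~Ivanov, V.~Mu\~noz and L.~Ugarte, \emph{Nearly hypo structures and compact nearly K\"ahler $6$-manifolds with conical singularities}, J. London Math. Soc. \textbf{78} (2008), 580--604.
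\bibitem{FH} L.~Foscolo and M.~Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. \textbf{185} (2017), 59--130.
\bibitem{Gr} A.~Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. \textbf{223} (1976), 233--248.
\bibitem{GWZ} K.~Grove, B.~Wilking and W.~Ziller, \emph{Positively curved cohomogeneity one manifolds and $3$-Sasakian geometry}, J. Differential Geom. \textbf{78} (2008), 33--111.
\bibitem{Ho} C.~A.~Hoelscher, \emph{Classification of cohomogeneity one manifolds in low dimensions}, Pacific J. Math. \textbf{246} (2010), 129--185.
\bibitem{MNS} A.~Moroianu, P.-A.~Nagy and U.~Semmelmann, \emph{Unit Killing vector fields on nearly K\"ahler manifolds}, Internat. J. Math. \textbf{16} (2005), 281--301.
\bibitem{PR} F.~Podest\`a and A.~Raffero, \emph{On the automorphism group of a symplectic half-flat $6$-manifold}, arXiv:1802.09412.
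\bibitem{PS} F.~Podest\`a and A.~Spiro, \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one}, J. Geom. Phys. \textbf{60} (2010), 156--164. Our references are to the preprint arXiv:0907.3415.
\bibitem{PS2} F.~Podest\`a and A.~Spiro, \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one (II)}, Comm. Math. Phys. \textbf{312} (2012), 477--500.
\bibitem{Ru} G.~Russo, \emph{Multi-moment maps on nearly K\"ahler six-manifolds}, arXiv:1911.12420.
\end{thebibliography}

\end{document}
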